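\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{On disjoint swaps in biregular multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ children hold $k$ balls each, with $n$ balls in each of
$k$ colors. F.~V.~Petrov conjectured that disjoint swaps always suffice
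to give every child all the colors. This would strengthen the involution
theorem of Bogdanov, Petrov, Sadovnichiy, and Ushakov by prescribing
multiplicities. We prove the conjecture asymptotically for every initial
distribution: disjoint swaps can supply all but $O((nk)^{24/25})$ of the
$nk$ required child--color pairs. For large $n\le k$, all the pairs can be
supplied if an $O(n^{-1/12})$ fraction of each child's balls is exchanged
in triples. We also prove the exact conjecture under a condition on the
colors common to three children, and deduce that it holds for almost all
distributions. The general case remains open; we show that it is
equivalent to the case of sufficiently large $n$ and $k$.
\end{abstract}

\section{Introduction}

\begin{definition}
An \emph{$(n,k)$-distribution} on a set $E$ of $nk$ \emph{balls} is a pair
of maps $u:E\to[n]$ and $v:E\to[k]$ whose fibers have sizes $k$ and $n$,
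respectively. We say that the \emph{child} $u(e)$ holds $e$, and that
$v(e)$ is the \emph{color} of $e$.
\end{definition}

In other words, the balls are the edges of a biregular bipartite
multigraph. As in~\cite{BPSU}, for maps $f,g$ on a set of balls, $[f,g]$ is
the matrix whose $(x,y)$ entry counts the balls with $f(e)=x$ and
$g(e)=y$. The letter $W$ stands for a matrix of ones. A permutation
$\sigma$ of $E$ describes an exchange in which $e$ passes to the holder of
$\sigma(e)$, and $[u\circ\sigma,v]$ records the outcome. Involutions may
have fixed points.

\begin{conjecture}[Petrov; see~\cite{BPSU}]\label{BallsC}
Every $(n,k)$-distribution admits an involution $\iota$ of $E$ with
$[u\circ\iota,v]=W$.
\end{conjecture}

Since $[v\circ\sigma,u]=[u\circ\sigma^{-1},v]^{\mathsf T}$, children and
colors play the same role, and it is enough to consider $n\le k$.

Bogdanov, Petrov, Sadovnichiy, and Ushakov~\cite{BPSU} settled a question of
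Higgins~\cite{H} that comes from the theory of regular semigroups. Their
main theorem is the version of Conjecture~\ref{BallsC} in which a child may
use each color it holds any number of times. It concerns the support of
$[u,v]$ and gives no control of the multiplicities. They also proved the
conjecture for $k\equiv0,\pm1,\pm2\pmod n$ and for $n=6$, and reported it
for $\min(n,k)\le9$ and for supports that are forests. We shall use the
following two facts from their paper.

\begin{lemma}[{\cite[Section~3.3.1]{BPSU}}]\label{Known}
Let $(u,v)$ be an $(n,k)$-distribution.

(1) There is a labeling $w:E\to[n]$ with $[w,v]=W$ and with all entries of
$[u,w]$ in $\{\lfloor k/n\rfloor,\lceil k/n\rceil\}$.

(2) A labeling $w:E\to[n]$ for which $[u,w]$ is symmetric has the form
$u\circ\iota$ for an involution $\iota$.
\end{lemma}

We think of $w(e)$ as the recipient of $e$. Take $w$ from~(1), and for every
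two children $x,j$ swap as many balls sent from $x$ to $j$ as possible with
balls sent from $j$ to $x$. Keep the other balls fixed. Then
$[u\circ\iota,v]$ has fewer than $n^2$ zero entries. When $k$ and $n$ are
comparable, this bound has the same order as the number of all entries.

\section{Main results}

Our first theorem respects all multiplicities and makes no assumption on
the distribution or on the remainder of $k$ modulo $n$.

\begin{theorem}\label{TriplesT}
There are absolute constants $n_0$ and $C$ with the following property. For
$n_0\le n\le k$, every $(n,k)$-distribution admits a permutation $\sigma$
with $[u\circ\sigma,v]=W$ such that all cycles of $\sigma$ have length at
most three, and at most $Ckn^{-1/12}$ balls of each child lie in cycles of
length three.
\end{theorem}

\begin{corollary}\label{AsymptoticT}
For all $n$ and $k$, every $(n,k)$-distribution admits an involution $\iota$
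for which $[u\circ\iota,v]$ has $O((nk)^{24/25})$ zero entries.
\end{corollary}

Call a color \emph{dispersed} if no child holds more than $n^{1/4}$ balls of
this color.

\begin{theorem}\label{ExactT}
There is an absolute constant $n_0$ such that, for $n_0\le n\le k$, the
conclusion of Conjecture~\ref{BallsC} holds whenever every three children
have at least $kn^{-1/50}$ dispersed colors in common.
\end{theorem}

\begin{corollary}\label{AlmostAllT}
The proportion of $(n,k)$-distributions on $E$ that satisfy
Conjecture~\ref{BallsC} tends to one as $\min(n,k)\to\infty$.
\end{corollary}

The last theorem shows that removing the cycles of length three from
Theorem~\ref{TriplesT}, with any value of $n_0$, would prove the whole
conjecture.

\begin{theorem}\label{EmbeddingT}
Conjecture~\ref{BallsC} for the pair $(n+k,\,n(n+k-1))$ implies it for the
pair $(n,k)$. Consequently, if it holds whenever $\min(n,k)$ is
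sufficiently large, then it holds for all $n,k$.
\end{theorem}

The proofs of Theorems~\ref{TriplesT} and~\ref{ExactT} round a fractional
exchange in two stages. The large entries of $[u,v]$ are treated by a
random matching in a nonbipartite graph, and the small entries are then
treated one recipient at a time. The general plan of combining random
graph matchings with a semi-random procedure goes back to Kahn and
Kayll~\cite{KK}. For Theorem~\ref{ExactT} we also set some balls aside to
correct the error, as in the absorbing method~\cite{RRS}.

\section{Proofs of the main results}

In Sections~\ref{sec:circle}--\ref{sec:exact}, the number $n$ is
sufficiently large, $k\ge n$, and
\[
 \kappa=k/n,\qquad T=\lceil2\kappa\rceil\le3\kappa,\qquad
 \gamma=n^{-1/12},\qquad \mu=n^{7/24}.
\]
All implied constants are absolute. We use Chernoff's inequality in the
following form. If $Z$ is a sum of independent variables with values in
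$[0,q]$ and $\Ex Z\le m$, then
\begin{equation}\label{Chernoff}
 \Pr(|Z-\Ex Z|>\delta m)\le2\exp\bigl(-\delta^2m/(3q)\bigr)
 \qquad(0<\delta\le1).
\end{equation}
The \emph{matching polytope} of a graph is the set of vectors of edge
probabilities of random matchings. It is convex, and it is closed under
decreasing coordinates as long as they remain nonnegative.

\subsection{Forests and arcs on a circle}\label{sec:circle}

\begin{definition}
The graph $\Gamma$ has \emph{cells} $(j,c)\in[n]\times[k]$ and \emph{slots}
$(x,j,t)\in[n]\times[n]\times[T]$ among its vertices. For every $c$, a
\emph{transfer edge} joins $(x,j,t)$ to $(j,c)$. An \emph{idle edge} joins
$(x,j,t)$ to $(j,x,t)$ if $x\ne j$, and to a new vertex of degree one if
$x=j$.
\end{definition}

A transfer edge means that $x$ sends a ball of color $c$ to $j$. The idle
edges close equally many slots in the two directions. The next lemma rests
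on a continuous version of the coin construction in~\cite[Lemma~3.1]{BPSU}.
Related arrangements of arcs occur in~\cite{HT}.

\begin{lemma}\label{Circle}
Let $0<\lambda\le T$, and let $H$ be a nonnegative $n\times k$ matrix with
row sums at most $\lambda$ and column sums at most $1$. The matching
polytope of $\Gamma$ contains a point with the following properties for all
$x,j,c$. The transfer edges between the slots $(x,j,\cdot)$ and the cell
$(j,c)$ have total weight $H_{xc}$. The idle edges at these slots have total
weight $T-\lambda$, and those with $t\le\lambda$ have weight zero.
\end{lemma}

\begin{proof}
By convexity, we may assume that $H$ is an extreme point of the set of
matrices in question. Call a row or column \emph{tight} if its sum attains
the bound. The bipartite support graph of $H$ is a forest, and each
component has at most one vertex that is not tight. Otherwise we could
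perturb $H$ alternately, in both directions, along a cycle or along a path
between two such vertices. Root each component so that all vertices except
possibly the root are tight.

Traverse the forest in depth-first order, and renumber the rows
$0,\dots,n-1$ in the order of their first visits. Consider an edge of weight
$h$. Let $p$ and $q$ be the numbers of rows visited when we descend along it
and when we return, so that the rows below it are $p,\dots,q-1$. Compare the
row sums and the column sums below the edge. If its lower end is a row, this
gives $h\equiv(q-p)\lambda\pmod1$, and we assign to the edge the half-open
arc of $\mathbb R/\mathbb Z$ of length $h$ from $p\lambda$ to $q\lambda$. If
its lower end is a column, then $h\equiv(p-q)\lambda\pmod1$, and we take the
arc of length $h$ from $q\lambda$ to $p\lambda$.

At a column, list the downward edges in order of traversal and then the
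upward edge, if there is one. Each arc starts where the previous one ends,
and the total length is at most one, so the arcs are disjoint. At a row $x$,
list the upward edge first and then the downward edges in reverse order.
Again the arcs follow one another. Their total length is at most $\lambda$,
and the last one ends at $(x+1)\lambda$. Hence they lift to disjoint real
intervals $I_{xc}\subseteq[x\lambda,(x+1)\lambda)$ of lengths $H_{xc}$.

Choose $s\in[0,1)$ uniformly. Attach to the slot $(x,j,t)$ the number
\[
 \tau=\{s-(x+j)\lambda\}+t-1,
\]
where braces denote the fractional part. Select the idle edge at this slot
if $\tau\ge\lambda$, and the transfer edge to $(j,c)$ if
$x\lambda+\tau\in I_{xc}$. The first rule is consistent because $\tau$ is
symmetric in $x$ and $j$. Since $x\lambda+\tau\equiv s-j\lambda\pmod1$ and the
arcs at $c$ are disjoint, the cell $(j,c)$ is covered at most once. Thus we
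have selected a matching. For fixed $x,j$, the expected number of values of
$t$ for which $\tau$ lies in a given subinterval of $[0,T)$ is the length of
that interval. This gives the required totals. Finally, $\tau<t$, so idle
edges with $t\le\lambda$ are never selected.
\end{proof}

\subsection{Two rounding lemmas}

The first lemma is a weak form of a theorem of Chekuri, Vondr\'ak, and
Zenklusen~\cite{CVZ}. We include a proof based on their idea of merging
matchings along short paths.

\begin{lemma}\label{Merge}
Let $\xi$ be a point in the matching polytope of a graph with at most $2^d$
edges, $d\ge1$. There are a random matching $\cM$ with
$\Pr(f\in\cM)=(1-\gamma)\xi(f)$ for every edge $f$, and an event $\cE$ of
probability at least $1/2$, with the following property. If
$Z=\sum_{f\in\cM}c_f$ with fixed $c_f\in[0,q]$ and $\Ex Z\le m$, then
\[
 \Pr\bigl(\cE\text{ and }|Z-\Ex Z|>\gamma m\bigr)
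 \le(4d+2)\exp\Bigl(-\frac{\gamma^3m}{270d^4q}\Bigr).
\]
\end{lemma}

\begin{proof}
Define $\eta$ by $(1-\eta)^d=1-\gamma$, so that $\eta\ge\gamma/d$, and put
$\ell=\lceil4d^2/\gamma\rceil$. Start with $2^d$ independent random matchings
with edge probabilities $\xi$, and perform $d$ rounds. In each round, split
the matchings into pairs and delete every edge of every matching
independently with probability $\eta$. Then merge each pair: in each
component of its union, keep the edges of one of the two matchings, chosen
by an independent fair coin. The last matching $\cM$ has the required edge
probabilities.

Let $\cE$ be the event that all components in all merges have fewer than
$\ell$ edges. There are fewer than $2^d$ pairs in total. Before the
deletions, the union of a pair has at most $2^d$ strings of $\ell$
consecutive edges, and each survives with probability at most
$e^{-\eta\ell}$. Thus $\cE$ fails with probability at most
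$4^de^{-4d}<1/2$.

Follow the average of $\sum c_f$ over the current matchings through the
$2d+1$ steps of sampling, deleting, and merging. Given the past, and unless
a long component has appeared, the new average is a sum of independent terms
in $[0,\ell q]$. Its conditional mean is $\Ex Z/(1-\gamma)$ at the first
step, $1-\eta$ times the old average at a deletion, and the old average at a
merge. If every step deviates from its conditional mean by at most
$\gamma m/(2d+1)$, then $|Z-\Ex Z|\le\gamma m$. Up to the first larger
deviation, the conditional means are at most $2m$. By~\eqref{Chernoff}, the
probability that $\cE$ holds and this first deviation occurs at a given step
is at most $2\exp(-\gamma^2m/(6(2d+1)^2\ell q))$. It remains to use
$2d+1\le3d$ and $\ell\le5d^2/\gamma$.
\end{proof}

For the second lemma we need the \emph{dependent rounding} theorem of
Gandhi, Khuller, Parthasarathy, and Srinivasan~\cite{GKPS}. Given weights
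$z_e\in[0,1]$ on the edges of a bipartite graph, there is a random set of
edges, with indicators $\chi_e$, such that $\Ex\chi_e=z_e$, every degree is
the floor or the ceiling of the corresponding weighted degree, and
\begin{equation}\label{Negative}
 \Ex\prod_{e\in Q}\chi_e\le\prod_{e\in Q}z_e,\qquad
 \Ex\prod_{e\in Q}(1-\chi_e)\le\prod_{e\in Q}(1-z_e)
\end{equation}
for every set $Q$ of edges at one vertex. Multiple edges are allowed, as one
sees by replacing each edge by a path with weights $z_e,1-z_e,z_e$. The
rescaling used below is familiar from online edge coloring~\cite{CPW}.

\begin{lemma}\label{Sequential}
Let $k\le n^2$, and let $y(e,j)\in[0,\gamma^6]$ be given for $e\in E$ and
$j\in[n]$. Suppose that integers $a_{xj}\ge0$ and $b_{jc}\in\{0,1\}$ satisfy
\[
 \sum_jy(e,j)\le1-\gamma,\quad
 \sum_{u(e)=x}y(e,j)\le(1-\gamma)a_{xj},\quad
 \sum_{v(e)=c}y(e,j)\le(1-\gamma)b_{jc}.
\]
Then there is a labeling $w$ of some of the balls, with $y(e,w(e))>0$, such
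that $[u,w]\le a$ and $[w,v]\le b$ entrywise, each child $x$ has at least
$\sum_{u(e)=x}\sum_jy(e,j)-\gamma k$ labeled balls, and each label $j$ is used
at least $\sum_ey(e,j)-2\gamma k$ times.
\end{lemma}

\begin{proof}
Put $r(e,j)=1-\sum_{i<j}y(e,i)\ge\gamma$ and
$z(e,j)=y(e,j)/r(e,j)\le\gamma^5$. Then
$r(e,j)=\prod_{i<j}(1-z(e,i))$. At step $j=1,\dots,n$, consider the bipartite
multigraph of unlabeled balls with weights $z(e,j)$, and call the weighted
degree of a vertex its \emph{load}. Add an auxiliary vertex, joined to each
color by an edge that raises the load of that color to its ceiling. Apply
dependent rounding, and give the label $j$ to the selected balls. The degree
conditions at the colors and at the auxiliary vertex show that the number of
these balls is at least the sum of the loads of the colors minus one.

Let $U(e,j)$ indicate that $e$ is unlabeled before step $j$, where
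$j\le n+1$. Its mean is $r(e,j)$. Let $Q$ be a set of balls at one vertex,
and let the numbers $t_e$ be either all nonnegative or all in $[-1,0]$. We
claim that
\[
 \Ex\prod_{e\in Q}(1+t_eU(e,j))\le\prod_{e\in Q}(1+t_er(e,j)).
\]
Indeed, a step replaces $U$ by $U(1-\chi)$, and
$1+tU(1-\chi)=(1+tU)-tU\chi$. Thus, given the past, the new product is a
multilinear polynomial with nonnegative coefficients in the variables
$1-\chi_e$ in the first case, and in the variables $\chi_e$ in the second.
By~\eqref{Negative}, its conditional mean is at most
$\prod(1+t_e(1-z(e,j))U(e,j))$, and the claim follows by induction.

Consequently, the exponential moments of a nonnegative linear combination of
the $U(e,j)$, $e\in Q$, are at most those for independent variables, and
\eqref{Chernoff} applies. At step $j$, the mean load of a vertex is the sum
of $y(e,j)$ over its balls. If its capacity $a_{xj}$ or $b_{jc}$ is zero, so
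is the load. Otherwise the load differs from its mean by more than $\gamma$
times the capacity with probability at most $2\exp(-\gamma^{-3}/3)$.
Similarly, the final number of labeled balls of a child differs from its mean
by more than $\gamma k$ with probability at most $2\exp(-\gamma^2k/3)$. With
positive probability none of these $O(n^3)$ events occurs. Then no load
exceeds its capacity, and all the assertions follow.
\end{proof}

\subsection{Rounding a fractional exchange}

Let $E'\subseteq E$, and let $A'$ be the matrix $[u,v]$ computed on $E'$. Call
an entry of $A'$ \emph{heavy} if it exceeds $\mu$, and \emph{light} otherwise.
We use the same words for the balls counted by this entry. Below,
$X(x,j,c)$ is the amount of color $c$ sent from $x$ to $j$.

\begin{lemma}\label{Rounding}
Let $D$ be a binary $n\times k$ matrix and $0<\lambda\le\kappa$. Suppose that
numbers $X(x,j,c)\ge0$ satisfy the following conditions:

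(a) $\sum_jX(x,j,c)=A'_{xc}$, $\sum_xX(x,j,c)=D_{jc}$, and
$X(x,j,c)\le3A'_{xc}/n$;

(b) the matrix $M_{xj}=\sum_cX(x,j,c)$ is symmetric, with entries in
$[\lambda,2\kappa]$;

(c) $X(x,j,c)=A'_{xc}/n$ whenever $A'_{xc}$ is heavy, and the heavy entries in
each row of $A'$ sum to at most $\lambda n$.

Then there are a labeling $w:E'\to[n]$ with $[w,v]=D$ and a symmetric matrix
$S$ with entries at least $\lfloor\lambda\rfloor$ such that the absolute values
in each row and each column of $[u,w]-S$ sum to $O(\gamma k)$.
\end{lemma}

\begin{proof}
For $e\in E'$ with $u(e)=x$ and $v(e)=c$, put $\pi(e,j)=X(x,j,c)/A'_{xc}$. Then
$\pi(e,j)\le3/n$ and $\sum_j\pi(e,j)=1$.

First suppose that $k>n^2$. For each $c$, the numbers $\pi(e,j)$ form a doubly
stochastic matrix indexed by the balls of color $c$ and the children $j$ with
$D_{jc}=1$. By Birkhoff's theorem, it is the mean of a random bijection. Choose
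these bijections independently. By~\eqref{Chernoff}, an entry of $[u,w]$
differs from that of $M$ by more than $2\gamma\kappa$ with probability at most
$2\exp(-2\gamma^2n/3)$. Hence we can take $S=M$. From now on, $k\le n^2$.

\emph{Step 1: a random matching.}
Write $X=X^h+X^l$ according to whether $A'_{xc}$ is heavy or light, and put
\[
 k_x=\sum_jM_{xj}=\sum_cA'_{xc}=\sum_cD_{xc}.
\]
Apply Lemma~\ref{Circle} with $H_{xc}=A'_{xc}/n$ on the heavy entries and
$H_{xc}=0$ elsewhere. Multiply the weights of the idle edges at the slots
$(x,j,\cdot)$ by $(T-M_{xj})/(T-\lambda)\in[0,1]$, and then multiply all
weights by $1-2\gamma$. Finally, attach to every cell and every slot a new
pendant edge, called \emph{free}, whose weight brings the total at that vertex
to one. The resulting point lies in the matching polytope, since free edges can
be added to a random matching at all uncovered cells and slots.

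Take $\cM$ and $\cE$ from Lemma~\ref{Merge}, with $d=O(\log n)$. Let $a_{xj}$
count the free edges of $\cM$ at the slots $(x,j,\cdot)$, and let $b_{jc}$
indicate that $\cM$ contains the free edge at $(j,c)$. Denote their means by
$\alpha_{xj}$ and $\beta_{jc}$. The corresponding free weights are at least
$\max(2\gamma T,\sum_cX^l(x,j,c))$ and $\max(2\gamma,\sum_xX^l(x,j,c))$. Therefore
\begin{equation}\label{Free}
 \begin{gathered}
 \alpha_{xj}\ge\gamma T,\qquad \beta_{jc}\ge\gamma,\\
 \sum_cX^l(x,j,c)\le(1+2\gamma)\alpha_{xj},\qquad
 \sum_xX^l(x,j,c)\le(1+2\gamma)\beta_{jc}.
 \end{gathered}
\end{equation}
For a light ball $e$ with $u(e)=x$ and $v(e)=c$, define
\[
 y_0(e,j)=\pi(e,j)\,\frac{a_{xj}}{\alpha_{xj}}\,\frac{b_{jc}}{\beta_{jc}}
 \le\frac3{\gamma^2n},\qquad Y(e)=\sum_jy_0(e,j).
\]

\emph{Step 2: concentration.}
Put $q_0=3\mu/(\gamma^2n)$, and note that
$\gamma^3\mu=3\gamma^6/q_0=n^{1/24}$. If $3\gamma^3m/q\ge sn^{1/24}$ for some
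$s\ge1$, then the bound in Lemma~\ref{Merge} is at most $\exp(-sn^{1/30})$.
Using this with $s=1$, we see that the following polynomially many statements
hold on $\cE$, outside an event of probability $o(1)$. The parameters used are
given in parentheses.
\begin{enumerate}
\item[(i)] For each heavy entry $A'_{xc}$, the number of transfer edges of $\cM$
from slots $(x,\cdot,\cdot)$ to cells $(\cdot,c)$ is between
$(1-4\gamma)A'_{xc}$ and $A'_{xc}$ \ ($q=1$, $m=A'_{xc}$).
\item[(ii)] For each $x$, at least $nT-k_x-O(\gamma k)$ slots $(x,\cdot,\cdot)$
are covered by idle edges. For each $j$, at least
$\sum_{x,c}X^h(x,j,c)-O(\gamma k)$ cells $(j,\cdot)$ are covered by transfer
edges, and
\[
 \sum_{x,c}X^l(x,j,c)\frac{b_{jc}}{\beta_{jc}}
 \ge\sum_{x,c}X^l(x,j,c)-O(\gamma k)\qquad(q=2,\ m=3k).
\]
\item[(iii)] Each of the sums
\[
 \sum_c\frac{X^l(x,j,c)\,b_{jc}}{\alpha_{xj}\beta_{jc}},\qquad
 \sum_x\frac{X^l(x,j,c)\,a_{xj}}{\alpha_{xj}\beta_{jc}}
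\]
is within $2\gamma$ of its mean, and so is at most $1+4\gamma$
by~\eqref{Free} \ ($q=q_0$, $m=2$).
\item[(iv)] For each light ball $e$ of a child $x$, the sum
$\sum_j\pi(e,j)a_{xj}/\alpha_{xj}$ is within $\gamma$ of one \ ($q=q_0$, $m=1$).
\end{enumerate}

The quantity $Y(e)$ is quadratic in $\cM$, so we treat it by a union bound. Fix
a child $x$, a set $Q$ of at least $\gamma^3k$ of its light balls, and a vector
$(a_j)\in\{0,\dots,T\}^n$ that satisfies~(iv) for all light balls of $x$ when
substituted for $(a_{xj})_j$. After this substitution, $\sum_{e\in Q}Y(e)$
becomes a fixed linear function of the $b_{jc}$. Its coefficients are at most
$q_0$, and its mean is within $\gamma|Q|$ of $|Q|$. We may take $m=2|Q|$ and
$s=k$. There are at most $n2^k(T+1)^n\le n2^{4k}$ choices of $x$, $Q$, and
$(a_j)$. Thus on $\cE$, outside an event of probability $o(1)$, all these
functions are within $3\gamma|Q|$ of $|Q|$.

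Fix an outcome with all the above properties. Call a light ball \emph{bad} if
$|Y(e)-1|>3\gamma$. Apply the last estimate to the actual vector $(a_{xj})_j$,
first with the balls of $x$ for which $Y(e)>1+3\gamma$ and then with those for
which $Y(e)<1-3\gamma$. It follows that each child has fewer than $2\gamma^3k$
bad balls.

\emph{Step 3: the labeling.}
For each transfer edge of $\cM$, joining $(x,j,t)$ to $(j,c)$, give the label $j$
to a new ball of color $c$ held by $x$. By~(i) this is possible, and only
$O(\gamma k)$ heavy balls of each child remain unlabeled.

Put $y=(1-5\gamma)y_0$ on the light balls that are not bad, and $y=0$ on all other
balls. By~(iii), Lemma~\ref{Sequential} applies with capacities $a_{xj}$ and
$b_{jc}D_{jc}$. It labels all but $O(\gamma k)$ light balls of each child.
Moreover, (iii) and~(ii) give
\[
 \sum_ey_0(e,j)\ge\sum_cb_{jc}
 \Bigl(\sum_x\frac{X^l(x,j,c)}{\beta_{jc}}-2\gamma\Bigr)
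 \ge\sum_{x,c}X^l(x,j,c)-O(\gamma k).
\]
The bad balls contribute at most $2\gamma^3kn\cdot3/(\gamma^2n)=6\gamma k$ to
this sum. Counting the heavy balls by~(ii), we conclude that each label $j$ has
been used at least $k_j-O(\gamma k)$ times.

Let $S_{xj}$ be the number of slots $(x,j,\cdot)$ not covered by idle edges of
$\cM$. Then $S$ is symmetric, $S_{xj}\ge\lfloor\lambda\rfloor$, and its $x$th row
sum is at most $k_x+O(\gamma k)$. Since $\cM$ is a matching, our partial labeling
satisfies $[w,v]\le D$ and $[u,w]\le S$. The $x$th row and column of $[u,w]$ both
have sum at least $k_x-O(\gamma k)$, so $[u,w]-S$ obeys the required bound.
By~(a), the matrices $A'$ and $D$ have the same column sums, and we can extend
$w$ to $E'$ with $[w,v]=D$. This adds $O(\gamma k)$ to each row and column
of~$[u,w]$.
\end{proof}

\subsection{Proof of Theorem~\ref{TriplesT}}

Recall that every polygon has a \emph{zigzag} triangulation, in which each vertex
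lies on at most two diagonals and in at most three triangles.

Apply Lemma~\ref{Rounding} with $E'=E$, $D=W$, $\lambda=\kappa$, and
$X(x,j,c)=[u,v]_{xc}/n$. Form a directed multigraph on the children, with an arc
$u(e)\to w(e)$ for each ball $e$. All its indegrees and outdegrees equal $k$. Any
decomposition of it into directed cycles defines a permutation $\sigma$, sending
each arc to the next one, with $u\circ\sigma=w$ and hence $[u\circ\sigma,v]=W$.

Set aside the loops and a maximal family of disjoint \emph{digons}, that is, pairs
of opposite arcs. Let $g_{xj}$ be the number of digons on $\{x,j\}$, and let $R$
consist of the remaining arcs. By Lemma~\ref{Rounding}, there is a positive
integer $\Delta=O(\gamma k)$ such that the outdegrees of $R$ are at most $\Delta$
and
\[
 \sum_{j\ne x}\max(\lfloor\kappa\rfloor-g_{xj},0)\le\Delta\qquad(x\in[n]).
\]
Thus, as long as at most $14\Delta$ digons at $x$ have been used, an unused digon
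joins $x$ to all but $15\Delta/\lfloor\kappa\rfloor=O(\gamma n)$ other children.

Decompose $R$ into simple directed cycles. For each cycle $x_1\dots x_\ell$, take a
triangulated disk with this boundary and with new interior vertices
$z_1,\dots,z_\ell$. Its triangles are $x_ix_{i+1}z_i$ and $z_ix_{i+1}z_{i+1}$, with
indices modulo $\ell$, together with a zigzag triangulation of $z_1\dots z_\ell$.
Each boundary vertex lies on two interior edges, and all degrees are at most six.
The disks have at most $n\Delta$ interior vertices in total.

We assign children to the interior vertices one at a time, and distinct digons to
the interior edges. We require that vertices at distance at most two in a disk
receive different children, and that no child is assigned to more than $2\Delta$
interior vertices. Then at most $2\Delta+12\Delta$ digons are used at any child. At
each step, these two requirements exclude at most $36+n/2$ children. The new vertex
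has at most six neighbors already assigned, and they are different children. The
need for an unused digon to each of them excludes $O(\gamma n)$ more children.
Hence a choice is always possible.

Orient the triangles of each disk coherently with its boundary. Every interior edge
is traversed once in each direction, so the triangles decompose the union of $R$
and the used digons. Together with the loops and the unused digons, they define
$\sigma$. At most $15\Delta$ balls of each child lie in triangles.\qed

\subsection{Proof of Theorem~\ref{ExactT}}\label{sec:exact}

Put $A=[u,v]$, $\eps=n^{-1/50}$, and $p=\lfloor\eps n/20\rfloor/n$.

\emph{Step 1: the reserve.}
For each dispersed color $c$, independently choose a uniformly random set of $pn$
children. Every chosen child that holds color $c$ \emph{reserves} one ball of this
color. Let $F$ be the binary matrix of the reserved balls. By~\eqref{Chernoff},
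there is an outcome with the following properties.
\begin{enumerate}
\item[(i)] $\sum_cA_{xc}F_{jc}\le2pk$ for all $x,j$. In particular,
$\sum_cF_{xc}\le2pk$.
\item[(ii)] For every three children, at least $p^3\eps k/4$ colors are reserved by
all of them.
\item[(iii)] For every three children $x,j,l$, the set $Q_{xjl}$ of dispersed colors
held by all of them and reserved by none has size at least $\eps k/2$.
\end{enumerate}
Indeed, the terms in~(i) are at most $n^{1/4}$ and have total mean at most $pk$. A
dispersed color common to three children is counted in~(ii) with probability at
least $p^3/2$, and in~(iii) with probability at least $1-3p$.

\emph{Step 2: a fractional exchange of the other balls.}
Let $E'$ be the set of unreserved balls, so that $A'=A-F$, and put $D=W-F$. The
$c$th columns of $A'$ and $D$ have a common sum $n_c\in[(1-p)n,n]$. Define
\[
 X^0(x,j,c)=\frac{A'_{xc}D_{jc}}{n_c},\qquad M^0_{xj}=\sum_cX^0(x,j,c).
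\]
The array $X^0$ has the two marginals required in Lemma~\ref{Rounding}(a). By~(i),
the entries of $M^0$ lie between $(1-4p)\kappa$ and $(1+2p)\kappa$. The $x$th row
and column of $M^0$ both have sum $k-\sum_cF_{xc}$, so the antisymmetric matrix
$\Omega=M^0-(M^0)^{\mathsf T}$ has zero row sums. Therefore
\[
 \omega(x,j,l)=\Omega_{xj}+\Omega_{jl}+\Omega_{lx}
\]
is antisymmetric in its three arguments and satisfies $|\omega|\le18p\kappa$ and
$\sum_l\omega(x,j,l)=n\Omega_{xj}$. Put $X=X^0-K$, where
\[
 K(x,j,c)=\frac1{2n}\sum_{l:\ c\in Q_{xjl}}\frac{\omega(x,j,l)}{|Q_{xjl}|},
\]
and only triples of distinct children occur in the sum. By antisymmetry,
$\sum_jK=\sum_xK=0$, while $\sum_cK(x,j,c)=\Omega_{xj}/2$. Hence the two marginals are
preserved, and $\sum_cX(x,j,c)=(M^0_{xj}+M^0_{jx})/2$.

By~(iii), $|K|\le18p/(\eps n)\le1/n$. If $K(x,j,c)\ne0$, then $A'_{xc}\ge1$ and
$D_{jc}=1$. It follows that $0\le X(x,j,c)\le3A'_{xc}/n$. A heavy entry belongs to a
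color that is not dispersed, and for such colors $X(x,j,c)=A'_{xc}/n$. Every child
holds at least $\eps k$ balls of dispersed colors, so its heavy entries sum to at most
$(1-\eps)k\le(1-4p)k$. Thus Lemma~\ref{Rounding} applies with $\lambda=(1-4p)\kappa$
and gives a labeling $w$ of $E'$ with $[w,v]=D$.

\emph{Step 3: the correction.}
Let $N=[u,w]$, computed on $E'$, and let $R$ have $\max(N_{jx}-N_{xj},0)$ arcs from $x$
to $j$. Adding its adjacency matrix to $N$ gives a symmetric matrix. At each child,
the indegree and outdegree of $R$ are equal and are at most some $\Delta=O(\gamma k)$.
Decompose $R$ into simple directed cycles, and take a coherently oriented zigzag
triangulation of each. The arcs of all the triangles form $R$ together with some
digons, and each child lies in at most $3\Delta$ triangles.

For each triangle $x\to j\to l\to x$ in turn, choose a color reserved by $x,j,l$ and
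not chosen for an earlier triangle that meets this one. This is possible by~(ii):
at most $9\Delta=O(kn^{-1/12})$ colors are excluded, whereas $p^3\eps k/4$ has order
$kn^{-2/25}$. Give the reserved balls of this color held by $x,j,l$ the labels
$j,l,x$, respectively. Label every other reserved ball by its holder. Now $[w,v]=W$
and $[u,w]$ is symmetric, so Lemma~\ref{Known}(2) completes the proof.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{AsymptoticT}]
We may assume that $n\le k$. Replace the cycles of length three in
Theorem~\ref{TriplesT} by fixed points. The proportion of zero entries is then
$O(n^{-1/12})$, and this bound is trivial for $n<n_0$. The construction after
Lemma~\ref{Known} gives a proportion of at most $n/k$. Finally,
\[
 \min(n/k,\,n^{-1/12})\le(n/k)^{1/25}\,(n^{-1/12})^{24/25}=(nk)^{-1/25}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{AlmostAllT}]
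Assume that $n\le k$, fix $v$, and deal the balls uniformly at random. For $i\le3$,
the probability that $i$ given children all miss a given color is
\[
 \prod_{s=0}^{n-1}\Bigl(1-\frac{ik}{nk-s}\Bigr)=e^{-i}+o(1).
\]
Hence the expected number of colors common to three given children is
$((1-e^{-1})^3+o(1))k>k/4$. Expose their $3k$ balls one at a time. Interchanging two
balls changes the number of common colors by at most two, so the differences of the
exposure martingale are at most two in absolute value. By Azuma's inequality, with
probability $1-o(1)$ every three children have at least $k/5$ common colors.

A given child holds at least $t$ balls of a given color with probability at most
$\binom nt n^{-t}\le1/t!$. Thus the expected number of colors that are not dispersed
is at most $nk/\lfloor n^{1/4}\rfloor!=o(k)$. With probability $1-o(1)$ there are at
most $k/10$ of them, and Theorem~\ref{ExactT} applies.
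\end{proof}

\subsection{Proof of Theorem~\ref{EmbeddingT}}

Let $(u,v)$ be an $(n,k)$-distribution with disjoint sets $L$ of children and $R$ of
colors, and put $N=n+k$. We construct a distribution whose set of children is
$L\cup R$. Each old ball $e$ gives a new color, of which $u(e)$ holds one ball and
$v(e)$ holds $N-1$. In addition, each $x\in L$ holds all $N$ balls of $n-1$ private
colors. There are $n(N-1)$ colors, and every child holds $n(N-1)$ balls.

Suppose that the new distribution satisfies the conjecture. Let $w(e)\in L\cup R$ be
the recipient of the single ball of color $e$ held by $u(e)$. For $a,b\in L\cup R$,
let $m_{ab}$ count the old balls $e$ with $a\in\{u(e),v(e)\}$ and $w(e)=b$. Every child
other than $w(e)$ receives color $e$ from $v(e)$. Thus $a$ sends $n-1+m_{ab}$ balls to
$b$ if $a\in L$, and $n-m_{ab}$ balls if $a\in R$. These numbers are symmetric in $a,b$,
because the exchange consists of swaps. Hence
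\[
 m_{xx'}=m_{x'x},\qquad m_{cc'}=m_{c'c},\qquad m_{xc}+m_{cx}=1
 \qquad(x,x'\in L,\ c,c'\in R).
\]
By the first equality, the old balls with $w(e)\in L$ admit an involution $\iota$ with
$u\circ\iota=w$. By the second, those with $w(e)\in R$ admit an involution $\iota$ with
$v\circ\iota=w$. Combine the two, and count the balls $e$ with $u(\iota(e))=x$ and
$v(e)=c$. There are $m_{cx}$ of the first kind. The substitution $e\mapsto\iota(e)$
shows that there are $m_{xc}$ of the second kind. The third equality now gives
$[u\circ\iota,v]=W$.

A counterexample must have $n\ge2$, and then both new parameters are at least $n+k$.
Iterating the construction would therefore give counterexamples with $\min(n,k)$
arbitrarily large.\qed

\section{Further discussion}

We have not proved Conjecture~\ref{BallsC} for all distributions, and we have not tried
to optimize the exponents. The correction in Theorem~\ref{ExactT} needs many common
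colors, so it is unavailable when the support of $[u,v]$ is sparse.

\begin{remark}
If the number of triples is not restricted, the case $k\ge2n$ has a short proof for every
$n$. Take $w$ from Lemma~\ref{Known}(1). By K\H{o}nig's theorem,
$[u,w]=mW+P_1+\dots+P_r$, where $m\ge2$, $r<n$, and the $P_t$ are permutation matrices.
Triangulate each cycle of $P_t$ of length at least four by joining its vertices to the
child $t$. Each pair of children needs at most two digons, and $mW$ supplies them.
Together with Theorem~\ref{TriplesT}, this shows that disjoint exchanges of at most three
balls suffice for all but finitely many pairs $(n,k)$.
\end{remark}

\end{document}
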